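\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,cite}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{condition}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[thm]

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\HF}{\mathbb{H}^{\rm F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\title{The optimal error and energy window in the Fr\"ohlich approximation of the mean-field Bose polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an impurity in a gas of $N$ bosons on the $d$-dimensional torus, in the mean-field limit. My\'sliwy and Seiringer proved that the eigenvalues with excitation energy at most $\xi$ are those of the Fr\"ohlich Hamiltonian, up to an error $O(\xi^{3/2}N^{-1/2})$. We determine the optimal error, in every dimension and under the same assumptions. For $d\geq3$ it is $\min\{1,\xi^{3/2}N^{-1/2}\}+\xi/N$. This bound holds up to the critical energy for Bose--Einstein condensation, which is of order $N^{1+2/d}$, and the approximation fails beyond it. In particular, the window $\xi\ll N$ is not optimal. The results are new also in the absence of the impurity.
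\end{abstract}

\section{Introduction and main results}

\subsection{The Bose polaron}

A particle moving through a Bose--Einstein condensate emits and absorbs phonons. The standard effective model for this process is the Fr\"ohlich Hamiltonian, in which the particle is coupled linearly to Bogoliubov's excitation field. My\'sliwy and Seiringer \cite{MS} derived it from the many-body problem in the mean-field limit, building on the analysis of the pure Bose gas in \cite{Se11,LNSS}. The corresponding dynamics was obtained in \cite{LP,LPS}. In the Gross--Pitaevskii regime, Lampart and Triay \cite{LT} proved that each fixed excitation energy converges to that of a renormalized Fr\"ohlich model.

Here we ask how far up in the spectrum the mean-field approximation remains valid, and how accurate it is. For the gas without impurity, the result of \cite{Se11} has been extended to traps \cite{GS}, to large volumes \cite{DN} and to excitations around other Hartree states \cite{NS}, and each fixed eigenvalue can be expanded to all orders in $1/N$ \cite{BPS}. As far as we know, however, the dependence of the error on the energy found in \cite{Se11,MS} has not been improved. At temperatures comparable to the critical one, Deuchert, Nam and Napi\'orkowski \cite{DNN} described the grand canonical Gibbs state and the free energy of the three-dimensional gas without impurity. They confirmed the prediction of Lee and Yang \cite{LY} that Bogoliubov theory applies once the interaction is multiplied by the condensate fraction. We shall see that the same picture governs the individual eigenvalues.

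\subsection{The model and its Fr\"ohlich approximation}

Let $d\geq1$ and $N\geq2$. The bosons have positions $x_j$ on the unit torus $\mathbb{T}^d$. The impurity has position $R\in\mathbb{T}^d$, momentum $P=-\ii\nabla_R$ and mass $M>0$. The Hamiltonian is
\begin{equation}
H_N=\frac{P^2}{2M}-\sum_{j=1}^N\triangle_{x_j}+\frac1{N-1}\sum_{j<l}v(x_j-x_l)+\frac1{\sqrt N}\sum_{j=1}^Nw(x_j-R),
\end{equation}
acting on $L^2(\mathbb{T}^d)\otimes L^2_{\rm sym}(\mathbb{T}^{dN})$. The following hypothesis, which is that of \cite{MS}, is in force throughout.

\begin{condition}
The potentials $v$ and $w$ are real, even, bounded and measurable, and the Fourier coefficients $v_p$ of $v$ are non-negative.
\end{condition}

In particular $\sum_pv_p<\infty$ and $\sum_pw_p^2<\infty$. Unless indicated otherwise, momentum sums run over $(2\pi\mathbb{Z})^d\setminus\{0\}$. Let $\mathcal{F}_+$ be the bosonic Fock space of these modes. The Fr\"ohlich Hamiltonian on $L^2(\mathbb{T}^d)\otimes\mathcal{F}_+$ is
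\begin{equation}
\HF=\frac{P^2}{2M}+\sum_p\Big[(p^2+v_p)a_p^\dagger a_p+\frac{v_p}2(a_p^\dagger a_{-p}^\dagger+a_pa_{-p})+w_pe^{-\ii pR}(a_p^\dagger+a_{-p})\Big].
\end{equation}
Both operators have discrete spectrum. We write $e_0\leq e_1\leq\dots$ for eigenvalues, put $H_N'=H_N-\frac N2v_0-\sqrt Nw_0$, and study the error
\[
\delta_N(\xi)=\max\big\{|e_i(H_N')-e_i(\HF)|:\ e_i(H_N)-e_0(H_N)\leq\xi\big\}.
\]
It is shown in \cite{MS} that $-C\leq e_0(H_N')\leq0$, and Theorem~1 of that paper states that
\begin{equation}\label{MS}
\delta_N(\xi)\leq C\xi^{3/2}N^{-1/2}\qquad\text{for }\xi\geq1.
\end{equation}
We shall use \eqref{MS} only for $\xi\leq CN^{1/3}$. Its right side is small compared to $\xi$ if $\xi\ll N$. This window was expected to be optimal, both in \cite[Remark~1.2]{MS} and, for $w=0$, in \cite{Se11}.

\subsection{Main results}

A state with excitation energy $\xi$ may contain of the order of $\xi$ excited particles, but most such states contain far fewer. The typical number is that of the ideal gas at the same energy. For $T>0$ let
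\[
\bar n_p=\frac1{e^{p^2/T}-1},\qquad\cE(T)=\sum_pp^2\bar n_p,\qquad\bar N(T)=\sum_p\bar n_p,\qquad\Sigma(T)=\sum_p\bar n_p(1+\bar n_p).
\]
With $\asymp$ denoting equality up to bounded factors, we have for large $T$
\begin{equation}\label{orders}
\cE\asymp T^{1+d/2},\qquad
\bar N\asymp\begin{cases}T&d=1\\T\log T&d=2\\T^{d/2}&d\geq3,\end{cases}\qquad
\Sigma\asymp\begin{cases}T^2&d\leq3\\T^2\log T&d=4\\T^{d/2}&d\geq5.\end{cases}
\end{equation}
Define $T_\xi$ by $\cE(T_\xi)=\xi$, and for $\xi\geq1$ put
\begin{equation}
f(\xi)=T_\xi\bar N(T_\xi)\asymp\begin{cases}\xi^{4/3}&d=1\\\xi\log(1+\xi)&d=2\\\xi&d\geq3.\end{cases}
\end{equation}
The \emph{critical energy} $\xi_{\rm c}$ is defined by $\bar N(T_{\xi_{\rm c}})=N$. It is of order $N^{3/2}$ for $d=1$, of order $(N/\log N)^2$ for $d=2$, and of order $N^{1+2/d}$ for $d\geq3$.

\subsubsection{Theorem 1: the error bound}

\begin{thm}\label{thm1}
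There is a constant $C$, depending only on $d,M,v,w$, such that for all $N\geq2$ and $1\leq\xi\leq\xi_{\rm c}$
\begin{equation}\label{main}
\delta_N(\xi)\leq C\Big(\min\big\{1,\xi^{3/2}N^{-1/2}\big\}+\frac{f(\xi)}N\Big).
\end{equation}
For $d=1$ the bound holds for all $\xi\geq1$.
\end{thm}

\begin{rem}
Let $d=3$. At $\xi=N$ the error is $O(1)$, where \eqref{MS} gives $O(N)$. The relative error $\delta_N(\xi)/\xi$ is $O(N^{-1/3})$ in the whole window $\xi\leq\xi_{\rm c}\asymp N^{5/3}$, and it is $O(N^{-1})$ once $\xi\geq N$.
\end{rem}

\begin{rem}
Like \eqref{MS}, the theorem compares the ordered lists of eigenvalues. It makes no claim about eigenvectors. For $\xi\gg N$ the window does contain states without condensation, as pointed out in \cite{Se11,MS}, but they are too few to displace the list by more than \eqref{main}.
\end{rem}

\subsubsection{Theorem 2: the leading correction}

The last term in \eqref{main} is due to the depletion of the condensate, and for $d\geq2$ it can be computed.

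\begin{thm}\label{thm2}
Let $d\geq2$ and $\kappa<1$. Suppose that $E=e_i(H_N')\geq1$ and that $T=T_E$ satisfies $\bar N(T)\leq\kappa N$. Then, with $\nu=1-\bar N(T)/N$,
\begin{equation}
\Big|e_i(H_N')-e_i(\HF)+\frac T2\sum_p\log\frac{p^2+2v_p}{p^2+2\nu v_p}\Big|\leq C_\kappa\Big(1+\frac{\Sigma(T)}N\Big).
\end{equation}
\end{thm}

\begin{rem}
If $v$ is not constant, the correction term is of exact order $f(E)/N$, while $\Sigma(T)=o(f(E))$. For $d\geq5$ the right side is bounded. The correction is the leading change of the Bogoliubov free energy under the substitution $v\to\nu v$ of \cite{LY,DNN}.
\end{rem}

\subsubsection{Theorem 3: optimality}

\begin{thm}\label{thm3}
\begin{enumerate}
\item Let $d\geq1$, $M=1/2$, $w=0$ and $v(x)=12\pi^2(1+\cos qx)$, where $q=(2\pi,0,\dots,0)$. There are $c,\xi_0>0$ such that, for large $N$ and $\xi_0\leq\xi\leq\xi_{\rm c}$,
\[
\delta_N(\xi)\geq c\Big(\min\big\{1,\xi^{3/2}N^{-1/2}\big\}+\frac{f(\xi)}N\Big).
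\]
\item Let $d\geq2$ and $\kappa>1$, and let $M,v,w$ be arbitrary. There is $c>0$ such that, for large $N$, every eigenvalue $E=e_i(H_N')$ with $\bar N(T_E)\geq\kappa N$ satisfies
\[
e_i(H_N')-e_i(\HF)\geq\begin{cases}T_E^{1+c}&d=2\\cE&d\geq3.\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{rem}
For $\xi\asymp\xi_{\rm c}$ the right side of \eqref{main} is of order $T_\xi$. Hence for $d\geq2$ the window in Theorem~\ref{thm1} cannot be enlarged by any fixed factor greater than one. For $d\geq3$ even the relative error then ceases to be small.
\end{rem}

\subsubsection{Theorem 4: convergence on average}

By Theorem~\ref{thm3}, the condition $\xi\ll N^{1/3}$ is in general necessary for $\delta_N(\xi)\to0$. The obstruction is a resonance between phonons, and it disappears upon averaging.

\begin{thm}\label{thm4}
Let $\gamma=(8d+16)^{-1}$. If $\xi\geq1$, $f(\xi)\leq N$ and $e_i(H_N)-e_0(H_N)\leq\xi$, then
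\[
\Big|\frac1{i+1}\sum_{j=0}^i\big(e_j(H_N')-e_j(\HF)\big)\Big|\leq C\Big(\frac{f(\xi)}N\Big)^\gamma.
\]
\end{thm}

\begin{rem}
Our proof shows that the coupling to the impurity moves every eigenvalue of $\HF$ by at most a constant. For $\xi\geq N^{1/3}$ this is below the resolution of Theorem~\ref{thm1}. Theorem~\ref{thm4} resolves contributions of order one as long as $f(\xi)\ll N$.
\end{rem}

The proofs compare the counting functions $\cN(H,E)=\Tr\one(H\leq E)$. To locate an eigenvalue up to a constant, we need them with relative precision $1/T$. The Riesz means $\cR(H,E)=\Tr(E-H)_+^2$ can be compared with this precision by Hilbert--Schmidt estimates in the ideal gas. To return to the counting function without loss, we decouple a few modes of energy comparable to $T$, which make the density of states smooth between the scales $1$ and $T$. Several tools are classical: the counting of states by limit theorems \cite{Kh}, the Berry--Esseen theorem and Esseen's smoothing argument \cite[Ch.~XVI]{Fe}, and bounds on partition functions at complex temperature of the kind used in the theory of partitions \cite{RS}.

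Constants $c,C>0$ may depend on $d,M,v,w$, and on $\kappa$ where it occurs. Since $H_N'$ and $\HF$ do not depend on $w_0$, we assume $w_0=0$. We write $|A|^2=A^\dagger A$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\section{Auxiliary considerations}

This section contains five lemmas on the ideal gas and on Bogoliubov Hamiltonians. Here and in Section~\ref{sec:comp}, $T$ is a parameter larger than a suitable constant $T_0$. We write $\beta=1/T$ and $z=\beta+\ii t$ with $t\in\mathbb{R}$. Let $n_p=a_p^\dagger a_p$, $N_+=\sum_pn_p$, and
\begin{gather*}
K=\frac{P^2}{2M}+\sum_pp^2n_p,\qquad\Pi_E=\one(K\leq E),\qquad Z=\Tr e^{-\beta K},\\
\Omega(E)=T^{-d/4}Ze^{\beta E},\qquad\sigma=T^{1+d/4},\qquad\Theta=\{p:T\leq p^2\leq2T\}.
\end{gather*}
By \emph{basis vectors} we mean the normalized joint eigenvectors of $P$ and the $n_p$. The Gibbs state of $K$ is a probability measure $\PP$ on them, with expectation $\langle\cdot\rangle$. Under it, $P$ and the $n_p$ are independent, and $n_p$ is geometric with mean $\bar n_p\leq T/p^2$. The energy $K$ has mean $\cE+O(T)$ and variance $O(\sigma^2)$.

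Consider a sum $Y=\sum\omega_pn_p$ over at least half of the modes in $\Theta$, where $T\leq\omega_p\leq3T$ and the $n_p$ are independent geometric variables with ratios in $[e^{-3},e^{-1}]$. Its variance is $\asymp\sigma^2$. Since $|\Theta|\asymp T^{d/2}$, the Berry--Esseen theorem shows that its distribution function is within $CT^{-d/4}$ of a Gaussian one. Therefore
\begin{align}
\PP(y-T\leq Y\leq y)&\leq CT^{-d/4}&&\text{for all }y,\label{BE1}\\
\PP(y-LT\leq Y\leq y)&\geq T^{-d/4}&&\text{for }|y-\langle Y\rangle|\leq a\sigma,\label{BE2}
\end{align}
where $a>0$ is arbitrary and $L$ and $T_0$ depend on $a$.

For a function $F\geq0$ of $P$ and the $n_p$, and for an operator $A$, we define
\[
[F]=\sup_E\frac{\Tr F\Pi_E}{\Omega(E)},\qquad\|A\|_*=\sup_E\frac{\|A\Pi_E\|_2}{\Omega(E)^{1/2}}.
\]
The functional $[\,\cdot\,]$ obeys the inequalities of H\"older and Minkowski. If $\|Au\|^2\leq F(u)$ for all basis vectors $u$, then $\|A\|_*^2\leq[F]$. Finally, let $m_p=1+n_p+n_{-p}$ and $S=\sum_pn_p^2$.

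\begin{lemma}\label{lem:ideal}
If $F\geq0$ depends on at most half of the $n_p$ with $p\in\Theta$, and arbitrarily on the other variables, then $[F]\leq C\langle F\rangle$. Moreover,
\begin{equation}\label{moments}
[1]\leq C,\qquad[m_p^4]\leq C(1+T/p^2)^4,\qquad[S^2]+[(N_+-\bar N)^4]\leq C\Sigma^2,
\end{equation}
and
\begin{equation}\label{median}
\Tr\Pi_E\one(N_+\leq\bar N)\geq c\,\Omega(E)\qquad\text{for }|E-\cE|\leq\sigma.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Tr F\Pi_E=Ze^{\beta E}\langle Fe^{-\beta(E-K)}\one(K\leq E)\rangle$. Split the range of $E-K$ into intervals of length $T$, and apply \eqref{BE1} to the modes in $\Theta$ on which $F$ does not depend, conditionally on all other variables. This proves the first claim.

The claim applies to $1$, to $m_p^4$ and to each term $n_k^2n_l^2$ of $S^2$, and
\[
\langle S^2\rangle\leq\langle S\rangle^2+C\sum_p(\bar n_p+\bar n_p^4)\leq C\Sigma^2.
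\]
For $N_+-\bar N$ we divide the modes into two groups, each containing half of $\Theta$. The centered particle number of either group has fourth moment at most $C\Sigma^2$. This gives \eqref{moments}.

For \eqref{median} it suffices to show that $\PP(N_+\leq\bar N,\ E-LT\leq K\leq E)\geq cT^{-d/4}$ for some constant $L$. Form three independent groups of variables: the modes in $\Theta$, the modes with $2T<p^2\leq4T$, and the remaining modes together with $P$. Let $(N_j,K_j)$, $j=1,2,3$, be their centered contributions to $(N_+,K)$.

Since $\langle N_3^4\rangle\leq C\langle N_3^2\rangle^2$, we have $\PP(N_3\leq0)\geq c$. By Chebyshev's inequality, $\PP(N_3\leq0,\ |K_3|\leq a\sigma)\geq c/2$ for a suitable $a$. Next, by \eqref{BE2}, $K_1$ lies in $I=[y-LT,y]$ with probability at least $T^{-d/4}$ whenever $|y|\leq(a+3)\sigma$. Dividing $\Theta$ into halves and using \eqref{BE1} gives $\langle N_1^2\one(K_1\in I)\rangle\leq CT^{d/4}$. So for a large constant $a'$ the probability is still at least $\frac12T^{-d/4}$ if we also require $N_1\leq a'T^{d/4}$. Finally, $(T^{-d/4}N_2,K_2/\sigma)$ converges in law to a non-degenerate Gaussian vector as $T\to\infty$. Hence $\PP(N_2\leq-a'T^{d/4},\ |K_2|\leq\sigma)\geq c$. We conclude by taking $y=E-\langle K\rangle-K_2-K_3$.
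\end{proof}

Let $\phi_p=a_p^\dagger+a_{-p}$ and
\[
V_\infty=\frac12\sum_pv_p|\phi_p|^2,\qquad W_\infty=\sum_pw_pe^{-\ii pR}\phi_p,\qquad\HH_\nu=K+\nu V_\infty\quad(0\leq\nu\leq1).
\]
Then $\HF=\HH_1+W_\infty-\frac12\sum_pv_p$. A Bogoliubov transformation turns $\HH_\nu$ into
\[
\frac{P^2}{2M}+\sum_p\omega_pn_p+\frac12\sum_p(\omega_p-p^2),\qquad\omega_p=\omega_p^\nu=\sqrt{p^4+2\nu v_pp^2}\in[p^2,p^2+v_p].
\]
We write $\cN_\nu(E)=\cN(\HH_\nu,E)$ and $Z_\nu(z)=\Tr e^{-z\HH_\nu}$. As $\HH_\nu\geq K$, we have $\cN_\nu\leq C\Omega$. All estimates below are uniform in $\nu$.

\begin{lemma}\label{lem:incr}
We have
\begin{align}
\cN_\nu(E+x)-\cN_\nu(E)&\leq C\beta(1+x)\Omega(E)&&\text{for }0\leq x\leq T,\ E\in\mathbb{R},\label{incup}\\
\cN_\nu(E+x)-\cN_\nu(E)&\geq c\beta x\,\Omega(E)&&\text{for }C\leq x\leq T,\ |E-\cE|\leq2\sigma.\label{inclow}
\end{align}
In particular, $\cN_\nu(E)\asymp\Omega(E)$ for $|E-\cE|\leq\sigma$.
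\end{lemma}

\begin{proof}
Fix a mode $q$ with $|q|=2\pi$. Then $\cN_\nu(E)-\cN_\nu(E-\omega_q)$ is the counting function of the system from which this mode has been removed. Since $p^2/\omega_p\leq(1-e^{-\beta p^2})/(1-e^{-\beta\omega_p})\leq1$, we have $Z_\nu(\beta)\asymp Z$, and the reduced system has partition function $\asymp\beta Z$. In its Gibbs state the energy has variance $O(\sigma^2)$. Its mean is $\cE+O(T)$, because $x/(e^x-1)$ is Lipschitz.

We condition on the variables outside $\Theta$, as in the previous proof. By \eqref{BE1}, the counting function of the reduced system is at most $C\beta\Omega(E)$ for all $E$. By \eqref{BE2} and Chebyshev's inequality, it is at least $c\beta\Omega(E)$ for $|E-\cE|\leq3\sigma$. Now sum over steps of length $\omega_q$.
\end{proof}

Put $t_0=1/(8\pi)$, and fix a Schwartz function $\varrho\geq0$ of integral one whose Fourier transform is supported in $[-t_0,t_0]$. If $H$ is self-adjoint with $\Tr e^{-\beta H}<\infty$, then
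\begin{equation}\label{psi}
\psi=\frac{\cN(H,\cdot)-\cN_\nu}\Omega\qquad\text{satisfies}\qquad\int\psi(E)e^{-\ii tE}dE=\frac{T^{d/4}}{zZ}\big(\Tr e^{-zH}-Z_\nu(z)\big),
\end{equation}
and $\psi$ is bounded and integrable.

\begin{lemma}\label{lem:smooth}
For $\psi$ as in \eqref{psi}, we have $\|\psi\|_\infty\leq5\|\psi*\varrho\|_\infty+C\beta$.
\end{lemma}

\begin{proof}
Choose $\ell$ with $\int_{-\ell}^\ell\varrho\geq\frac45$. Suppose $\psi(E)\geq0$. By the monotonicity of $\cN(H,\cdot)$ and \eqref{incup}, we have $\psi\geq\frac12\psi(E)-C\beta$ on $[E,E+2\ell]$. Hence
\[
\psi*\varrho(E+\ell)\geq\tfrac25\psi(E)-C\beta-\tfrac15\|\psi\|_\infty.
\]
If $\psi(E)<0$ we argue in the same way on $[E-2\ell,E]$. The claim follows by taking the supremum over $E$.
\end{proof}

The next lemma selects the modes that will be decoupled.

\begin{lemma}\label{lem:bath}
There is a set $\cB$ of at most $C\log^3T$ momenta $k=(2\pi j,0,\dots,0)$, all with $\sqrt T\leq j\leq5\sqrt T$ and $v_k+w_k^2\leq T^{-1/4}$, such that
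\begin{equation}\label{bath}
\prod_{k\in\cB}\frac{1-e^{-\beta\omega_k}}{|1-e^{\ii\alpha-z\omega_k}|}\leq e^{-c\log^2T}\qquad\text{for }\beta\leq|t|\leq t_0,\ \alpha\in\mathbb{R},\ 0\leq\nu\leq1.
\end{equation}
In particular, $|Z_\nu(z)|\leq Ze^{-c\log^2T}$ for these $t$.
\end{lemma}

\begin{proof}
Let $j_0=\lceil\sqrt T\rceil$. At most $CT^{1/4}$ indices $j$ violate the condition on $v_k+w_k^2$. For each $h\in\{1,2,4,\dots\}$ with $h\leq j_0$, choose $\lceil\log^2T\rceil$ triples $(j-h,j,j+h)$ of admissible indices with $2j_0\leq j\leq3j_0$, such that all triples are disjoint. This can be done successively, since only $O(T^{1/4})$ values of $j$ are excluded at each step. Let $\cB$ consist of the corresponding momenta.

If $\beta\leq|t|\leq t_0$, one of the $h$ satisfies $\pi/4\leq8\pi^2h^2|t|\leq\pi$. On a triple belonging to this $h$, the second difference of the phases $\alpha-t\omega_k$ equals $-8\pi^2h^2t+O(T^{-1/4})$. So one of the three phases has distance at least $\pi/32$ from $2\pi\mathbb{Z}$. Since $\beta\omega_k\asymp1$, its factor in \eqref{bath} is at most $1-c$. All other factors are at most $1$.
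\end{proof}

\begin{lemma}\label{lem:shift}
Let $s_\nu=\frac T2\sum_p\log\frac{p^2+2v_p}{p^2+2\nu v_p}$, so that $0\leq s_\nu\leq C(1-\nu)T$. For all $E$,
\[
|\cN_1(E+s_\nu)-\cN_\nu(E)|\leq C(\beta+s_\nu/\sigma)\,\Omega(E).
\]
\end{lemma}

\begin{proof}
Let $|t|\leq\beta$. The derivative of $\log(\zeta^{-1}\sinh\zeta)$ is bounded for $|\arg\zeta|\leq\pi/4$, and therefore
\[
\frac{Z_\nu(z)}{Z_1(z)}=\prod_p\frac{\sinh(z\omega_p^1/2)}{\sinh(z\omega_p^\nu/2)}=e^{O(\beta)}\prod_p\frac{\omega_p^1}{\omega_p^\nu}=e^{\beta s_\nu+O(\beta)}.
\]
Each mode in $\Theta$ contributes a factor at most $e^{-cT^2t^2}$ to $|Z_1(z)|/Z_1(\beta)$. Thus
\[
|e^{zs_\nu}Z_1(z)-Z_\nu(z)|\leq C(\beta+|t|s_\nu)Ze^{-c\sigma^2t^2}.
\]
For $\beta\leq|t|\leq t_0$ we use Lemma~\ref{lem:bath}. Fourier inversion in \eqref{psi}, with $H=\HH_1-s_\nu$, gives $\|\psi*\varrho\|_\infty\leq C(\beta+s_\nu/\sigma)$, and Lemma~\ref{lem:smooth} completes the proof.
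\end{proof}

\section{Comparing the counting functions of $H_N$ and $\HF$}\label{sec:comp}

As in \cite{LNSS}, we identify the Hilbert space of $H_N$ with the subspace $\{N_+\leq N\}$ of $L^2(\mathbb{T}^d)\otimes\mathcal{F}_+$, by omitting the occupation number $n_0=N-N_+$. Multiplication by $N^{-1/2}\sum_je^{\ii px_j}$ is the operator $N^{-1/2}\sum_{k\in(2\pi\mathbb{Z})^d}a_{k+p}^\dagger a_k$. Extended by zero to $\{N_+>N\}$, it becomes
\begin{equation}\label{X}
X_p=Y_p+N^{-1/2}\one(N_+\leq N)\rho_p,\qquad Y_p=a_p^\dagger r+ra_{-p},\qquad\rho_p=\sum_{k\neq0,-p}a_{k+p}^\dagger a_k,
\end{equation}
where $r=r(N_+)=(1-N_+/N)_+^{1/2}$. With $v_p'=\frac N{N-1}v_p$ and $c_N=\frac12\sum_pv_p'$, we define
\begin{equation}\label{H}
H=K+\frac12\sum_pv_p'|X_p|^2+W,\qquad W=\sum_pw_pe^{-\ii pR}X_p.
\end{equation}
Then $H$ equals $H_N'+c_N$ on $\{N_+\leq N\}$, and it equals $K$ on $\{N_+>N\}$.

\begin{proposition}\label{prop}
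Let $T\geq T_0$ and $\bar N(T)\leq N$. Put $\nu=1-\bar N/N$ and $\Lambda=1+\Sigma/N$. Then, for all $E\in\mathbb{R}$,
\begin{align}
|\cN(H,E)-\cN_\nu(E)|&\leq C\beta\Lambda\,\Omega(E),\label{countH}\\
|\cN(\HF,E)-\cN_1(E)|&\leq C\beta\,\Omega(E).\label{countF}
\end{align}
\end{proposition}

The hypotheses of the proposition are assumed in the rest of this section. Since $cT^2\leq\Sigma\leq CT\bar N$, they imply $T\leq CN$ and $\Lambda\leq CT$. The proof has two steps. First we enclose $H$ between operators in which the modes in $\cB$ are essentially free.

\begin{lemma}\label{lem:dec}
There are self-adjoint operators $H^-\leq H\leq H^+$, bounded perturbations of $K$, with the following properties.
\begin{enumerate}
\item[(i)] $|\Tr e^{-zH^\pm}|\leq Ze^{-c\log^2T}$ for $\beta\leq|t|\leq t_0$.
\item[(ii)] $\|(\Pi_{E'}^\perp(E-H^\pm)\Pi_{E'}^\perp)_+\|_2^2\leq\Omega(E)$ whenever $E'\geq E+T$.
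\item[(iii)] $H^\pm=\HH_\nu+A_1+A_2$ with $\|A_1\|_*\leq C\Lambda$ and $\|A_2\|_*^2\leq CT\Lambda$. The matrix elements of $A_2$ vanish between basis vectors with the same $P$ and the same parity of $N_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} We work on $\{N_+\leq N\}$, and put $H^\pm=K$ on the complement. Let $Q$ be the one-particle projection onto the modes in $\cB$, let $\bar Q=1-Q$, and let $N_\cB=\sum_{k\in\cB}n_k$. A tilde on $X_p$, $Y_p$, $\rho_p$ or $W$ means that all terms creating or annihilating a particle in $\cB$ are deleted.

Let $L_p$ be the number of particles in the non-zero modes of $\cB\cup(\cB+p)\cup(\cB-p)$. The difference $X_p-\tilde X_p$ contains one term involving the zero mode if $p\in\pm\cB$, and none otherwise. Its other terms are $N^{-1/2}$ times the second quantization of a contraction on the modes counted by $L_p$. Hence
\[
|X_p-\tilde X_p|^2\leq G_p:=2L_p^2/N+2(N_\cB+1)\one(p\in\pm\cB).
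\]
For $w_R=w(\cdot-R)$, the Cauchy--Schwarz inequality gives
\[
\pm N^{-1/2}(w_R-\bar Qw_R\bar Q)\leq\big(|\cB|^{-1}+N^{-1/2}\|w\|_\infty\big)Q+|\cB|N^{-1}\bar Qw_RQw_R\bar Q.
\]
Therefore $\pm(W-\tilde W)\leq2N_\cB/|\cB|+D$, where
\[
D=\frac{|\cB|}N\sum_{k\in\cB}a^\dagger(g_k)a(g_k),\qquad g_k=\bar Qw_Re^{\ii k\cdot},\qquad0\leq D\leq C|\cB|.
\]
Let $C_0=1+2\sum_pv_p$. Put $\epsilon_p=C_0\beta$ for $p^2\leq T$, and $\epsilon_p=1$ otherwise. We define
\begin{equation}\label{Hpm}
H^\pm=K+\tilde W+\frac12\sum_pv_p'\Big[(1\pm\epsilon_p)|\tilde X_p|^2+(1\pm\epsilon_p^{-1})G_p\Big]\pm\Big(\frac{2N_\cB}{|\cB|}+D\Big).
\end{equation}
By the Cauchy--Schwarz inequality, $H^-\leq H\leq H^+$. Write $K=K_\cB+K'$ with $K_\cB=\sum_{k\in\cB}k^2n_k$. The operators $H^\pm-K_\cB$ depend on the modes in $\cB$ only through $N_\cB$.

\emph{Two a priori bounds.} Put $\alpha_p=v_p'/C_0$ for $0<p^2\leq T$. Let $\alpha_0\geq0$ be such that these weights sum to one, and let $L_0=N_\cB$. Since $N_\cB\leq L_p\leq N$, the quantity $L_p^2/N+2\beta N_\cB$ is at most $2L_p$, and it is at most $1/8$ if $L_p\leq T^{1/4}$. Dropping the positive terms in \eqref{Hpm}, we obtain on the whole space
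\begin{equation}\label{lower}
H^\pm\geq K+\tilde W-\frac T4-TF,\qquad F=2\sum_{0\leq p^2\leq T}\alpha_pL_p\one(L_p>T^{1/4}).
\end{equation}
For $p^2\leq T$, all modes counted by $L_p$ have $k^2\geq25T$, so that $\langle e^{5L_p}\rangle\leq2^{3|\cB|}$. By Jensen's inequality,
\begin{equation}\label{F}
\langle e^{2F}-1\rangle\leq2^{3|\cB|}e^{-T^{1/4}}.
\end{equation}

Let $\Tr'$ be the trace over the impurity and the modes outside $\cB$, at a fixed value $j$ of $N_\cB$, and let $Z'=\Tr'e^{-\beta K'}$. We claim that, uniformly in $j$,
\begin{equation}\label{imp}
\Tr'e^{-\beta(K'+\lambda\tilde W)}\leq CZ'\qquad\text{for }0\leq\lambda\leq T^{1/4}.
\end{equation}
The subspace $\{N_+>N\}$ contributes at most $Z'$. On its complement we split off $P^2/2M$ by the Golden--Thompson inequality. It remains to bound, at fixed $R$, the partition function of $N-j$ bosons with one-particle Hamiltonian $h=-\triangle+\lambda N^{-1/2}\bar Qw_R\bar Q$ on the range of $\bar Q$. Put $\eta=\lambda N^{-1/2}\|w\|_\infty\leq1$. Since $w_0=0$, the lowest eigenvalue of $h$ lies in $[-\eta^2,0]$. By interlacing, the other eigenvalues are bounded below by those of the compression $h_+$ of $h$ to the non-zero modes. So the partition function is at most
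\[
\exp\big(\beta N\eta^2+\Tr\varphi(h_+)\big),\qquad\varphi(x)=-\log(1-e^{-\beta x})=\sum_{l\geq1}l^{-1}e^{-l\beta x}.
\]
The perturbation in $h_+$ has norm at most $\eta$ and vanishing diagonal in the plane wave basis. The Golden--Thompson inequality thus gives $\Tr e^{-yh_+}\leq\cosh(y\eta)\sum_{k\notin\cB}e^{-yk^2}$ for $y>0$, whence
\[
\Tr\varphi(h_+)\leq\frac12\sum_{k\notin\cB}\big(\varphi(k^2+\eta)+\varphi(k^2-\eta)\big)\leq\sum_{k\notin\cB}\varphi(k^2)+C\eta^2\beta^2\Sigma.
\]
Both $\beta N\eta^2$ and $\eta^2\beta^2\Sigma$ are $O(\beta\lambda^2)$, which proves \eqref{imp}.

\emph{Proof of (i).} The trace factorizes in each sector $N_\cB=j$. Thus $\Tr e^{-zH^\pm}=Z\sum_j\pi_j\tau_j$, with
\[
\pi_j=\langle e^{-\ii tK_\cB}\one(N_\cB=j)\rangle,\qquad\tau_j=\frac1{Z'}\Tr'e^{-z(H^\pm-K_\cB)}.
\]
By \eqref{lower}, \eqref{imp} with $\lambda=2$, and the convexity of $A\mapsto\log\Tr e^A$, we have $|\tau_j|^2\leq C\langle e^{2F}\mid N_\cB=j\rangle$. Hence $\sum_j|\pi_j||\tau_j|^2\leq C$ by \eqref{F}. The $\pi_j$ are the Fourier coefficients of $\alpha\mapsto\langle e^{\ii\alpha N_\cB-\ii tK_\cB}\rangle$, so \eqref{bath} with $\nu=0$ gives
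\[
\sum_j|\pi_j|\leq(T+1)e^{-c\log^2T}+\PP(N_\cB>T)\leq e^{-c'\log^2T}.
\]
Now (i) follows from the Cauchy--Schwarz inequality.

\emph{Proof of (ii).} Let $\lambda=T^{1/4}\geq8$. On the range of $\Pi_{E'}^\perp$ we have $K\geq E+T$. There \eqref{lower} implies, in the sense of forms,
\[
E-H^\pm\leq\tfrac12(E-K+2TF)+\lambda^{-1}\big(E-\tfrac18\lambda T-K-\lambda\tilde W\big).
\]
The functional $\|(\cdot)_+\|_2$ is monotone and subadditive, and it decreases under compressions. For the first term we use $(y-x)_+^2\leq2e^{-x}(e^y-1)$ for $x,y\geq0$. For the second we use $x_+^2\leq2T^2e^{\beta x}$ and \eqref{imp}. The left side of (ii) is then at most
\[
CT^2Ze^{\beta E}\big(\langle e^{2F}-1\rangle+e^{-\lambda/8}\big)\leq\Omega(E).
\]

\emph{Proof of (iii).} For a basis vector $u$ we have, with the right sides evaluated at $u$,
\begin{gather}
\|\rho_pu\|^2\leq2S,\qquad\||\rho_p|^2u\|\leq CS,\qquad\|Y_p^\dagger\rho_pu\|^2+\|\rho_p^\dagger Y_pu\|^2\leq Cm_pS,\label{basic1}\\
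\|(|Y_p|^2-\nu|\phi_p|^2)u\|\leq Cm_p(|N_+-\bar N|+1)/N.\label{basic2}
\end{gather}
Indeed, the terms of $\rho_pu$ are orthogonal, so $\|\rho_pu\|^2=\sum_{k\neq0,-p}n_k(n_{k+p}+1)\leq2S$. In $|\rho_p|^2u=\sum_{k,l}a_l^\dagger a_{l+p}a_{k+p}^\dagger a_ku$, the terms with $k=l$ add up to $\|\rho_pu\|^2u$. The other terms are mutually orthogonal, since the change of the occupation numbers determines $(k,l)$. Their squared norms are at most $2n_k(n_{k+p}+1)n_{l+p}(n_l+1)$. For the third bound, note that $\rho_p$ changes $m_p$ by at most one, and that $\rho_p^\dagger$ never annihilates a particle in the mode $p$. Finally, each of the four monomials in $|Y_p|^2$ is the corresponding monomial in $|\phi_p|^2$ times a factor $r(N_++j)r(N_++j')$ with $|j|,|j'|\leq2$. Since $r$ is monotone and $|r(x)^2-\nu|\leq|x-\bar N|/N$, we get \eqref{basic2}. The bounds \eqref{basic1} also hold with tildes, since all matrix elements are non-negative.

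Let $A_2$ consist of $\tilde W$ and the cross terms between $\tilde Y_p$ and $\tilde\rho_p$ in \eqref{Hpm}. The former changes $P$, and the latter change the parity of $N_+$. We have
\[
\|\tilde Wu\|^2=\sum_pw_p^2\|\tilde X_pu\|^2\leq C\sum_pw_p^2(m_p+S/N).
\]
So \eqref{basic1} and \eqref{moments} give $\|A_2\|_*^2\leq C(T+T\Sigma/N)$.

The remaining terms form $A_1$. By \eqref{moments}, \eqref{basic1} and \eqref{basic2},
\[
N^{-1}\||\tilde\rho_p|^2\|_*+\||Y_p|^2-\nu|\phi_p|^2\|_*\leq C(\Sigma+T\sqrt\Sigma)/N\leq C\Sigma/N.
\]
Moreover, $|Y_p|^2$ and $|\tilde Y_p|^2$ have $\|\cdot\|_*$-norm at most $C(1+T/p^2)$. They differ only for $p\in\pm\cB$, where this norm is bounded. The same estimate shows that replacing $v_p'(1\pm\epsilon_p)$ by $v_p$ in these terms costs at most $C\Lambda$ in total.

By Minkowski's inequality, $[L_p^4]^{1/4}\leq C\sum_k(1+T/k^2)$, with the sum over the modes counted by $L_p$. This is at most $C|\cB|$ for $p^2\leq T$. It is at most $CT$ for all $p$, because the modes lie on three lines parallel to a coordinate axis. The terms with $G_p$ therefore contribute at most
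\[
C\big(T|\cB|^2/N+T^2/N+|\cB|^2T^{-1/4}\big)\leq C\Lambda,
\]
and $N_\cB/|\cB|$ contributes $O(1)$. Lastly, let $y_k=Nw_k^2+\sum_lw_{l-k}^2n_l$. Then $\|a(g_k)u\|^2\leq y_k$ and $\|a(g_k)^2u\|^2\leq2y_k^2$, so that $\|a^\dagger(g_k)a(g_k)u\|\leq C(1+y_k)$. This yields $\|D\|_*\leq C|\cB|^2(T^{-1/4}+T/N)\leq C\Lambda$.
\end{proof}

The second step is the comparison of the Riesz means. For Hermitian matrices $A,B$ we have
\begin{equation}\label{matrix}
0\leq\|(B+A)_+\|_2^2-\|B_+\|_2^2-2\Tr B_+A\leq\|A\|_2^2.
\end{equation}
The lower bound expresses convexity, and the upper bound follows from $B+A\leq B_++A$.

\begin{lemma}\label{lem:riesz}
For all $E$ we have $|\cR(H^\pm,E)-\cR(\HH_\nu,E)|\leq CT\Lambda\,\Omega(E)$.
\end{lemma}

\begin{proof}
The only terms of $V_\infty$ that increase $K$ are the $a_p^\dagger a_{-p}^\dagger$, and they increase it by $2p^2$. Hence
\[
\frac1T\int_{E+T}^{E+2T}\|\Pi_{E'}^\perp V_\infty\Pi_{E'}\|_2^2\,dE'\leq C\sum_pv_p^2\min\{1,\beta p^2\}[m_p^2]\,\Omega(E)\leq CT\Omega(E).
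\]
Choose $E'\in[E+T,E+2T]$ at which the integrand is at most $CT\Omega(E)$, and let $\Pi=\Pi_{E'}$. For $H^\sharp\in\{H^+,H^-,\HH_\nu\}$ write
\begin{equation}\label{blocks}
E-H^\sharp=B+B^\perp-O-O^\dagger,\qquad B=\Pi(E-H^\sharp)\Pi,\quad B^\perp=\Pi^\perp(E-H^\sharp)\Pi^\perp,\quad O=\Pi^\perp H^\sharp\Pi.
\end{equation}
Since $E-H^\sharp\leq B_++B_+^\perp-O-O^\dagger$, the min-max principle gives
\[
0\leq\cR(H^\sharp,E)-\|B_+\|_2^2\leq\|B_+^\perp\|_2^2+2\|O\|_2^2\leq CT\Lambda\,\Omega(E).
\]
Here we used (ii), (iii) and $\Lambda\leq CT$; for $\HH_\nu$ we have $B_+^\perp=0$.

Let $B_\nu$ be the block $B$ of $\HH_\nu$. It commutes with $P$ and with the parity of $N_+$, so $\Tr(B_\nu)_+A_2=0$. Also, $\|(B_\nu)_+\|_2^2\leq\cR(K,E)\leq CT^2\Omega(E)$. By \eqref{matrix}, the values of $\|B_+\|_2^2$ for $H^\pm$ and for $\HH_\nu$ differ by at most
\[
2\|(B_\nu)_+\|_2\|A_1\Pi\|_2+\|(A_1+A_2)\Pi\|_2^2\leq CT\Lambda\,\Omega(E).\qedhere
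\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $\psi$ be the function \eqref{psi} for $H^\pm$. Then
\[
\psi=(\partial_E+\beta)^2\Psi,\qquad\Psi=\frac{\cR(H^\pm,\cdot)-\cR(\HH_\nu,\cdot)}{2\Omega},
\]
and $\|\Psi\|_\infty\leq CT\Lambda$ by Lemma~\ref{lem:riesz}. Let $\chi(E)=\beta\chi_0(\beta E)$, where $\chi_0$ is a Schwartz function whose Fourier transform equals $1$ on $[-1,1]$. Then
\[
\|\psi*\chi*\varrho\|_\infty\leq\|\Psi\|_\infty\|(\partial_E+\beta)^2\chi\|_{L^1}\leq C\beta\Lambda.
\]
The Fourier transform of $\psi*\varrho-\psi*\chi*\varrho$ is supported in $\beta\leq|t|\leq t_0$. By \eqref{psi}, Lemma~\ref{lem:bath} and Lemma~\ref{lem:dec}(i), it is bounded by $C\sigma e^{-c\log^2T}\leq C\beta$. Lemma~\ref{lem:smooth} now gives $\|\psi\|_\infty\leq C\beta\Lambda$. Since $\cN(H^+,\cdot)\leq\cN(H,\cdot)\leq\cN(H^-,\cdot)$, this proves \eqref{countH}.

For \eqref{countF} we let $N\to\infty$ at fixed $T$, so that $\nu\to1$ and $\Lambda\to1$. For fixed $i$, the eigenvalue $e_i(H_N')$ stays bounded, as one sees by using basis vectors as trial states. So $e_i(H)\to e_i(\HF)+\frac12\sum_pv_p$ by \eqref{MS}. We pass to the limit in \eqref{countH} at points of continuity, and absorb the constant shift by means of \eqref{incup}. The bound extends to all $E$ by right continuity.
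\end{proof}

Together with Lemma~\ref{lem:incr}, the bound \eqref{countF} shows that for every $T\geq T_0$
\begin{equation}\label{Fsize}
\cN(\HF,x)\leq C\Omega(x)\quad\text{for all }x,\qquad\cN(\HF,x)\geq c\,\Omega(x)\quad\text{for }|x-\cE|\leq\sigma.
\end{equation}

\section{Proofs of Theorems 1 and 2}

Let $E=e_i(H_N')$. If $E$ is bounded, both theorems follow from \eqref{MS}. We may thus take $T=T_E\geq T_0$, so that $\cE=E$. Note that
\begin{equation}\label{index}
\cN(H_N',E-1)\leq i<\cN(H_N',E).
\end{equation}
In Theorem~\ref{thm1} we have $E\leq\xi$, and the case $\xi\leq N^{1/3}$ is covered by \eqref{MS}. It is therefore enough to show that
\begin{equation}\label{goal}
|e_i(\HF)-E|\leq C(1+T\bar N/N).
\end{equation}

\subsection{Below the transition}

Let $\bar N\leq\kappa N$ with $\kappa<1$. By \eqref{moments},
\begin{equation}\label{extra}
\Tr\Pi_x\one(N_+>N)\leq C\Sigma N^{-2}\Omega(x)\leq C\beta\Lambda\,\Omega(x).
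\end{equation}
By \eqref{orders}, we also have $s_\nu/\sigma\leq CT^{-d/4}\bar N/N\leq C\beta\Sigma/N$. Hence \eqref{countH}, \eqref{incup} and Lemma~\ref{lem:shift} give
\begin{equation}\label{countN}
|\cN(H_N',x)-\cN_1(x+s_\nu)|\leq C\beta\Lambda\,\Omega(x)\qquad\text{for all }x.
\end{equation}
Let $L$ be a large constant, and suppose that $L\Lambda\leq T$. By \eqref{countF}, \eqref{inclow} and \eqref{countN},
\[
\cN(\HF,E+s_\nu+L\Lambda)\geq\cN(H_N',E)+(cL-C)\beta\Lambda\,\Omega(E)>i.
\]
In the same way, $\cN(\HF,E+s_\nu-L\Lambda)\leq\cN(H_N',E-1)\leq i$. Consequently
\begin{equation}\label{refined}
|e_i(\HF)-E-s_\nu|\leq L\Lambda.
\end{equation}
If $d\geq2$, then $\beta\Lambda\leq\beta+\Sigma/(T\bar N)$ tends to zero as $T\to\infty$. So the condition $L\Lambda\leq T$ is satisfied, and Theorem~\ref{thm2} is proved. If $d=1$, both this condition and $\bar N\leq N/2$ hold for $T\leq cN$. In either case \eqref{refined} implies \eqref{goal}, because $s_\nu\leq CT\bar N/N$ and $\Sigma\leq CT\bar N$.

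\subsection{Up to the critical energy}

Let $d\geq2$ and $\kappa N\leq\bar N\leq N$, with $\kappa$ close to $1$. Since $0\leq s_0-s_\nu\leq C\nu T$, Lemma~\ref{lem:shift} and \eqref{incup} give $|\cN_0-\cN_\nu|\leq(C\nu+o(1))\Omega$ as $T\to\infty$. As $\cN_0(x)=\Tr\Pi_x$, it follows from \eqref{countH} that
\[
|\cN(H_N',x-c_N)-\Tr\Pi_x\one(N_+\leq N)|\leq\big(C(1-\kappa)+o(1)\big)\Omega(x),
\]
with $C$ independent of $\kappa$. In view of \eqref{median}, we can fix $\kappa$ such that $\cN(H_N',x)\asymp\Omega(x)$ for $|x-E|\leq1$. Then $i\asymp\Omega(E)$ by \eqref{index}, and \eqref{Fsize} gives $|e_i(\HF)-E|\leq CT$. This is \eqref{goal}.

\subsection{High energies in one dimension}

It remains to treat $d=1$ and $T\geq cN$. On $\{N_+\leq N\}$ we then have $\|H_N'-K\|\leq CN\leq C_1T-1$ for some constant $C_1$. Thus $i<\Tr\Pi_{E+C_1T}\leq C\Omega(E)$, and \eqref{Fsize} gives $e_i(\HF)\leq E+CT$.

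For the lower bound we may assume $T\leq c'N^2$ with $c'$ small, since otherwise $E\leq CT^2/N$. Put $\mu=(4T/N)^2\in[c,T]$, and consider the Gibbs measure of $K+\mu N_+$. We have $\sum_p(p^2+\mu)^{-1}\leq1/(2\sqrt\mu)$, and the mean of $n_p$ is lowered by at most $T/p^2-T/(p^2+\mu)$. It follows that the mean of $N_+$ is at most $N/8$, that the partition function is at least $Ze^{-\sqrt\mu}$, and that the mean of $K$ lies in $[E-T\sqrt\mu,E+CT]$. Let $y$ be the minimum of this mean and $E-C_1T$.

With probability at least $1/2$, the modes outside $\Theta$ contain at most $N/2$ particles and, together with the impurity, have kinetic energy within $C\sigma$ of its mean. Given this, $K\in[y-LT,y]$ with probability at least $T^{-1/4}$, by \eqref{BE2}. In that case $\Theta$ contains at most $E/T\leq N/2$ particles. Each basis vector in this event has probability at most $Z^{-1}e^{\sqrt\mu+L-\beta y}$. Therefore
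\[
i\geq\Tr\Pi_y\one(N_+\leq N)\geq\tfrac12e^{-\sqrt\mu-L}\Omega(y)\geq\Omega(E-CT\sqrt\mu).
\]
By \eqref{Fsize}, $e_i(\HF)\geq E-CT\sqrt\mu$. Since $T\sqrt\mu=4T^2/N$, this proves \eqref{goal} and completes the proof of Theorem~\ref{thm1}.

\section{Proof of Theorem 3}

For part 1, put $g=4\pi^2$. Then $v_{\pm q}=3g/2$, and all other $v_p$ with $p\neq0$ vanish. Since $X_q$ and $\phi_q$ are normal, we have $H=K+v_q'|X_q|^2$ and $\HH_1=K+v_q|\phi_q|^2$. The substitution
\begin{equation}\label{bog}
a_{\pm q}=8^{-1/2}(3b_{\pm q}-b_{\mp q}^\dagger),\qquad\phi_q=2^{-1/2}(b_q^\dagger+b_{-q})
\end{equation}
diagonalizes $\HH_1$, with $\omega_{\pm q}=2g$. We shall prove the two bounds
\begin{equation}\label{two}
\delta_N(\xi)\geq c\min\{1,\xi^{3/2}N^{-1/2}\},\qquad\delta_N(\xi)\geq cf(\xi)/N-C.
\end{equation}
For $\xi\leq N^{1/3}$ the first of them implies part 1. For $\xi\geq N^{1/3}$ a convex combination of the two does.

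\subsection{A resonance}

The spectrum of $\HF$ is contained in $e_0(\HF)+g\mathbb{Z}$, and $2\omega_q=\omega_{2q}$. For $j\geq1$, let $u_1$ be the eigenvector of $\HF$ with $P=0$ that has $2j$ phonons of momentum $q$, $j-1$ phonons of momentum $2q$, and no others. Let $u_2$ be the analogous vector with $2j-2$ and $j$ phonons. Both have the same eigenvalue $E_j\leq Cj$. Put $u=(u_1+u_2)/\sqrt2$ and $\eta=j^{3/2}N^{-1/2}$.

Both $1-r$ and $\one(N_+>N)$ are at most $\min\{1,N_+/N\}$. So \eqref{X} gives
\[
H-c_N-\HF=N^{-1/2}v_q(\phi_q^\dagger\rho_q+\rho_q^\dagger\phi_q)+A,\qquad\|Au\|\leq CN^{-1}\|(N_++1)^2u\|\leq Cj^2/N.
\]
The cubic term maps $u$ to a vector of norm at most $C\eta$. Its expectations in $u_1$ and $u_2$ vanish by parity. The only part of it that takes $u_1$ to $u_2$ is $N^{-1/2}v_q\phi_q^\dagger a_{2q}^\dagger a_q$, and by \eqref{bog} the matrix element equals
\[
\tfrac34v_qN^{-1/2}\langle u_2,a_{2q}^\dagger b_q^2u_1\rangle=\tfrac34v_qN^{-1/2}\sqrt{2j^2(2j-1)}.
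\]
Thus the spectral measure of $H-c_N-E_j$ in the state $u$ has mean at least $c\eta-C\eta^2$ and second moment at most $C\eta^2$.

Take $j=\lfloor\theta\min\{\xi,N^{1/3}\}\rfloor$ with a small constant $\theta$; then $j\geq1$ if $\xi_0$ and $N$ are large. An eigenvalue $x$ of $H-c_N-E_j$ with $|x|<g/2$ comes from an eigenvalue of $H_N'$ in the window that defines $\delta_N(\xi)$. It is therefore within $\delta_N(\xi)$ of $g\mathbb{Z}$, which means $|x|\leq\delta_N(\xi)$. So every eigenvalue satisfies $|x|\leq\delta_N(\xi)+2x^2/g$. Integrating against the spectral measure gives $\delta_N(\xi)\geq c\eta-C\eta^2$. For small $\theta$, this is the first bound in \eqref{two}.

\subsection{Depletion of the condensate}

Let $d\geq2$. By \eqref{countN} and Lemma~\ref{lem:incr} at temperature $T_{\xi/2}$, the operator $H_N'$ has an eigenvalue $E\in[\xi/3,2\xi/3]$. Since $\xi\leq\xi_{\rm c}$, Theorem~\ref{thm2} applies to it with a fixed $\kappa<1$. As $s_\nu\geq cf(E)/N$ and $\Sigma=o(f(E))$, we obtain the second bound in \eqref{two}.

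For $d=1$ we use a trial state. Let $T=\theta T_\xi$ with a new small constant $\theta$, so that $T\leq C\theta N$. Let $\langle\cdot\rangle_1$ be the Gibbs state of $\HH_1$ at this temperature. In it the $l$-th moment of $N_+$ is $O(T^l)$, and the cross terms between $Y_q$ and $\rho_q$ have zero expectation. The coefficients of the monomials in $|Y_q|^2$ and in $\phi_q^\dagger(1-N_+/N)\phi_q$ differ by at most $C/N+CN_+^2/N^2$. Hence
\[
\langle H-\HH_1\rangle_1\leq\frac{v_q}N\Big(\langle|\rho_q|^2\rangle_1-\langle\phi_q^\dagger N_+\phi_q\rangle_1+CT+CT^3/N\Big).
\]
By \eqref{bog}, $\langle|\phi_q|^2\rangle_1=T/(2g)+O(1)$ and $\langle n_{\pm q}\rangle_1=5T/(8g)+O(1)\leq T/g$. The anomalous Wick contraction in $\langle|\rho_q|^2\rangle_1$ vanishes, because $k$ and $k+q$ cannot both lie in $\{q,-q\}$. Thus
\[
\langle|\rho_q|^2\rangle_1\leq\frac{2T^2}{g^2}\sum_{l\geq1}\frac1{l^2(l+1)^2}+CT=\Big(\frac{2\pi^2}3-6\Big)\frac{T^2}{g^2}+CT.
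\]
Keeping only the modes $k\neq\pm q$ in $N_+$, we also get
\[
\langle\phi_q^\dagger N_+\phi_q\rangle_1\geq\langle|\phi_q|^2\rangle_1\sum_{k\neq0,\pm q}\bar n_k=\Big(\frac{\pi^2}6-1+o(1)\Big)\frac{T^2}{g^2}.
\]
Since $\pi^2/2<5$, it follows that $\langle H-\HH_1\rangle_1\leq-cT^2/N$ for small $\theta$ and large $T$. By the Peierls--Bogoliubov inequality, $\Tr e^{-\beta H}\geq e^{cT/N}Z_1(\beta)$.

For an upper bound, we consider separately the eigenvalues in the window, those above $\xi/2$ (for which we use $H\geq K$), and the subspace $\{N_+>N\}$. This gives
\[
\Tr e^{-\beta H}\leq e^{\beta(\delta_N(\xi)+C)}Z_1(\beta)+e^{-\beta\xi/4}\Tr e^{-\beta K/2}+CZT^2/N^2.
\]
For small $\theta$ the middle term is at most $1$, because $\beta\xi\geq c\theta^{-3/2}\sqrt T$ and $\log\Tr e^{-\beta K/2}\leq C\sqrt T$. Since $Z_1(\beta)\asymp Z\geq T$, we conclude that $cT/N\leq\beta\delta_N(\xi)+C\beta+CT^2/N^2$. For small $\theta$, this is the second bound in \eqref{two}.

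\subsection{Beyond the transition}

We turn to part 2, with $T=T_E$. For $\alpha>0$ let $\bar N_\alpha=\sum_p(e^{\alpha+\beta p^2}-1)^{-1}$, so that $\log\langle e^{-\alpha N_+}\rangle\leq-\alpha\bar N_\alpha$. Since $H_N'\geq K-CN$,
\begin{equation}\label{beyond}
i+1\leq\Tr\Pi_{E+CN}\one(N_+\leq N)\leq Ze^{\beta E}\exp\big(C\beta N-\alpha(\bar N_\alpha-N)\big).
\end{equation}

If $d\geq3$, we can fix a small $\alpha$ with $\bar N_\alpha-N\geq c\bar N$ for all large $T$. As $\bar N\asymp T^{d/2}\asymp\log\Omega(E)$, we get $\log(i+1)\leq(1-c)\log\Omega(E)$. On the other hand, \eqref{Fsize} at temperature $T_x$ shows that $\log\cN(\HF,x)=(c_d+o(1))x^{d/(d+2)}$ as $x\to\infty$, for some $c_d>0$. The same asymptotics holds for $\log\Omega(E)$. Hence $e_i(\HF)\leq(1-c')E$.

If $d=2$, take $\alpha=T^{\eta-1}$ with $0<\eta<\min\{1/2,1-1/\kappa\}$. Then $\bar N_\alpha/\bar N\to1-\eta$, so the last exponent in \eqref{beyond} is at most $-cT^\eta\log T$. By \eqref{Fsize}, $i+1\leq e^{-2T^\eta}\Omega(E)\leq\cN(\HF,E-T^{1+\eta})$. This completes the proof of Theorem~\ref{thm3}.

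\section{Proof of Theorem 4}

Let $E=e_i(H_N')$. If $E\leq N^{1/4}$ or $E$ is bounded, \eqref{MS} bounds the average by $CN^{-1/8}$, which suffices. Otherwise let $T=T_E\geq T_0$, $\varepsilon=T\bar N/N\leq1$ and $\eta=T^{-1/2}+\varepsilon^{1/2}$. Then $\bar N\leq N/2$, and $\Lambda$ and $s_\nu$ are bounded. We show that the average is $O(\sqrt\eta)$. This proves the theorem, since $T\geq cN^{1/(2d+4)}$.

Put $H_\infty=\HH_1+W_\infty=\HF+\frac12\sum_pv_p$. Besides \eqref{basic1} and \eqref{basic2}, we have $\|(X_p-\phi_p)u\|^2\leq C(m_p(N_++1)+S)/N$ for basis vectors $u$. As in Lemma~\ref{lem:dec}(iii), we obtain $H=H_\infty+A_1+A_2$ with
\begin{equation}\label{fine}
\|A_1\|_*\leq C\varepsilon,\qquad\|A_2\|_*^2\leq CT\varepsilon,\qquad\|W_\infty\|_*^2\leq CT.
\end{equation}
Here $A_2$ consists of $W-W_\infty$ and the cross terms between $Y_p$ and $\rho_p$. Property (ii) of Lemma~\ref{lem:dec} holds for $H$, since $H\geq H^-$. It also holds for $H_\infty$, as one sees by letting $N\to\infty$ in the min-max principle, with finite combinations of basis vectors as trial states.

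Let $H^\sharp\in\{H,H_\infty\}$, $x\in\mathbb{R}$ and $\Gamma=(x-H^\sharp)_+$. We use the decomposition \eqref{blocks} with $x$ in place of $E$. Recall that the map $A\mapsto A_+$ is a contraction for the Hilbert--Schmidt distance. With the cutoff chosen in Lemma~\ref{lem:riesz}, this gives $\|\Gamma-B_+\|_2^2\leq CT\Omega(x)$, and in particular
\begin{equation}\label{tail}
\|\Pi_{x+2T}^\perp\Gamma\|_2^2\leq CT\Omega(x).
\end{equation}
For an arbitrary cutoff $E'\in[x+2T,x+3T]$ we have
\[
\|B_+\|_2^2\leq\cR(H^\sharp,x)=2\Tr\Gamma(x-H^\sharp)-\|\Gamma\|_2^2\leq\|B_+\|_2^2+\Omega(x)-4\operatorname{Re}\Tr\Gamma O.
\]
We average this over $E'$, and denote averages by a bar. In $\bar O$, a transition that raises $K$ by $y$ carries a factor at most $\min\{1,\beta y\}$. For the terms of $W_\infty$ we have $y\leq C(p^2+|p||P|)$. So Lemma~\ref{lem:ideal} and \eqref{fine} give
\[
\frac{\|\bar O\|_2^2}{\Omega(x)}\leq C\sum_p\Big(v_p^2\min\{1,\beta p^2\}^2[m_p^2]+w_p^2\min\{1,\beta p^2\}[m_p(1+\beta P^2)]\Big)+CT\varepsilon\leq C(1+T\varepsilon).
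\]
Since $\bar O=\Pi_{x+2T}^\perp\bar O$, it follows from \eqref{tail} that $\cR(H^\sharp,x)$ differs from $\overline{\|B_+\|_2^2}$ by at most $CT\eta\,\Omega(x)$.

Next we compare the blocks $B$ of $H$ and $H_\infty$ by means of \eqref{matrix}. In the linear term we replace the positive part of the block of $H_\infty$ by that of $\HH_1$, for which $A_2$ drops out. By \eqref{fine}, this replacement costs at most $CT\sqrt\varepsilon\,\Omega(x)$, and the remaining terms are at most $CT\varepsilon\,\Omega(x)$. Altogether, $G=\cR(H,\cdot)-\cR(H_\infty,\cdot)$ satisfies
\[
|G|\leq CT\eta\,\Omega,\qquad|G''|\leq C\beta\,\Omega,
\]
where the second bound follows from Proposition~\ref{prop}, Lemma~\ref{lem:shift} and \eqref{incup}. Taylor's formula with step $T\sqrt\eta$ yields $|G'|\leq C\sqrt\eta\,\Omega$. By \eqref{extra}, the subspace $\{N_+>N\}$ contributes at most $CT\Sigma N^{-2}\Omega\leq C\varepsilon\,\Omega$ to $G'$. Since also $c_N-\frac12\sum_pv_p=O(1/N)$, we arrive at
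\[
|\Tr(x-H_N')_+-\Tr(x-\HF)_+|\leq C\sqrt\eta\,\Omega(x).
\]
Finally, for either operator $A\in\{H_N',\HF\}$ we have
\[
\sum_{j=0}^ie_j(A)=\max_x\big\{(i+1)x-\Tr(x-A)_+\big\},
\]
and the maximum is attained at $x=e_i(A)=E+O(1)$. The two sums therefore differ by at most $C\sqrt\eta\,\Omega(E)$. As $i+1\geq c\,\Omega(E)$ by \eqref{index}, \eqref{countN} and Lemma~\ref{lem:incr}, Theorem~\ref{thm4} follows.

\end{document}
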